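\documentclass[10pt,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Complete Loading of a Conservative Trap from a Beam of Arbitrary Velocity Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that one optical pumping step in static fields can transfer an entire continuous beam into a conservative trap, whatever its velocity spread. No cycling transition, moving barrier or velocity-selective resonance is needed. The beam enters a harmonic potential off axis, and its transverse swing carries each atom into the pumping light just as the axial motion stops. For an energy spread $W$, all atoms can be pumped with a kinetic energy below any given $\epsilon$, whereas a one-dimensional barrier of any shape achieves this for at most a fraction $4\sqrt{\epsilon/W}$. The price is an extended pumping surface. We determine the smallest area that a static atom diode needs for this task, up to a factor $1+\epsilon/W$. With the injected energy below the trap depth, evaporation no longer limits the atom number.
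\end{abstract}

\maketitle

Most atoms and nearly all molecules lack the closed transition on which laser cooling relies, but many of them can be prepared as slow beams. Storing such a beam requires an irreversible step that removes its kinetic energy with very few photons. An atom diode \cite{ruschhaupt04,raizen05,price08} provides this step: the particle climbs a potential hill and is optically pumped to a trapped state near its turning point.

Falkenau \emph{et al.}\ realized such a valve for a continuous chromium beam \cite{falkenau11,aghajani09}. Out of about $10^{8}$ atoms per second they loaded $2\cdot10^{7}$ into an optical trap. The sample saturated near $6\cdot10^{5}$ atoms, which sufficed for evaporation to a condensate. The saturation was later traced to evaporation during loading, driven by the energy that the valve leaves behind \cite{falkenau12}. A barrier of fixed height stops only one velocity class, so the energy spread of the beam survives the pumping step. The same restriction applies to the few-photon loading of molecules \cite{lu14}.

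The known remedies each need a further resource. A moving diode catches one energy class after another \cite{raizen05,bannerman09,schoene10,dowdall18}, but works on a stored batch. Velocity-selective pumping \cite{ooi03,jayich14} needs a line that resolves the final Doppler shift. Sisyphus cooling \cite{volchkov13,comparat14} repeats the pumping step many times, and in this way has raised the phase space density of the chromium trap to $4\cdot10^{-4}$ \cite{volchkov13}. Continuous condensation has been achieved with laser cooling \cite{chen22}.

Here we show that none of these resources is needed to stop a whole beam. We first prove that no one-dimensional valve can remove the energy spread. We then construct a three-dimensional valve that removes it, and we find the smallest pumping surface with which this is possible. The work is analytical, and no experiment or simulation is reported.

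We use the following model. Atoms of mass $m$ arrive in a state 1 and move classically and independently in a static potential $V_1(\mathbf r)$. They are pumped to a dark state 2 at a rate $\gamma(\mathbf r)$ that depends neither on time nor on velocity. The \emph{residual energy} of an atom is its kinetic energy at the moment of pumping; the photon recoil is added later. An \emph{ideal diode} is the limit in which $\gamma$ is very large behind a surface and zero in front of it, so that atoms are pumped on first contact. The classical description requires the structures of interest, including the penetration depth into the light, to exceed the de Broglie wavelength.

Consider first a valve on the beam axis, as in the one-dimensional picture of Ref.~\cite{falkenau11}. The axial motion decouples, and $V_1$ and $\gamma$ are arbitrary functions of $z$. Let the axial energy $E$ be uniformly distributed over $[0,W]$. Call a pumping event cold if the axial residual energy is below $\epsilon=\kappa W$, with $\kappa\le1$, and hot otherwise. Then the fraction of the beam that is pumped cold cannot exceed
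\begin{equation}
P_{\rm 1D}(\kappa)=4\sqrt\kappa-3\kappa-4\kappa\ln\frac{1+\sqrt\kappa}{2\sqrt\kappa}\le4\sqrt\kappa .
\label{eq:1d}
\end{equation}

To prove this, fix a point $z$ and put $s=W-V_1(z)$. Let $S(E)$ be the probability that an atom reaches $z$ unpumped on its way in. A faster atom spends less time at every earlier point, so $S$ is nondecreasing. Each atom passes $z$ at most twice, and its survival probability on the way back is at most $S(E)$. Write $S_*=S(V_1(z)+\epsilon)$. The pumping probability per unit length is $\gamma/v$, and $dE/v=dp$. The density of cold events at $z$ is therefore at most
\[
2\gamma S_*\sqrt{2m\epsilon}/W .
\]
If cold events occur at $z$ and $s>\epsilon$, all energies from $V_1(z)+\epsilon$ to $W$ are present in the beam. Their first passage alone produces hot events with a density of at least
\[
\gamma S_*\bigl(\sqrt{2ms}-\sqrt{2m\epsilon}\bigr)/W .
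\]
The cold share of the events at $z$ is thus at most
\begin{equation}
h(s)=\min\left\{1,\frac{2\sqrt\epsilon}{\sqrt\epsilon+\sqrt s}\right\}.
\end{equation}
An atom of energy $E$ can be pumped only where $s\ge W-E$, and $h$ is nonincreasing. Hence the cold fraction is at most $W^{-1}\int_0^W h(W-E)\,dE$, which equals $P_{\rm 1D}$.

In particular, an axial valve that captures the whole beam leaves a mean axial energy of at least
\begin{equation}
W\int_0^1(1-P_{\rm 1D})\,d\kappa=\left(\tfrac32-2\ln2\right)W\approx0.11\,W .
\label{eq:mean1d}
\end{equation}
Neither the length of the barrier nor the shape of the light can change this, because the fast atoms must cross the light that is meant for the slow ones.

We avoid that crossing by placing the light beside the beam. The atoms leave a guide at $z=0$ and enter the potential
\begin{equation}
V_1=V_0+\frac m2\left(\omega^2z^2+\Omega^2x^2+\omega_y^2y^2\right),\quad\Omega=2\omega .
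\label{eq:pot}
\end{equation}
The guide is displaced to $x\approx X>0$, and the light fills the region $x<-X$, $z>0$. Every atom comes to rest axially after a quarter of an axial period, regardless of its speed. This time is also half a period of the motion along $x$, so the atom has then just reached its opposite turning point near $x=-X$. The transverse oscillation acts as a clock that each atom starts for itself.

The quarter-period stop is familiar from delta-kick cooling, where a pulse supplies the timing \cite{chu86,ammann97}. Collecting each energy at its own turning point is the principle of multistage collectors for electron beams \cite{kosmahl82}. Comparat has noted that trap anisotropy creates points of low kinetic energy \cite{comparat14}. We are not aware of an earlier use of the transverse motion to time the pumping of a continuous beam.

The motion can be solved exactly. We treat the end of the guide as a sharp step, which leaves the transverse positions and velocities unchanged, and we specify the beam just behind it. Let an atom start at $t=0$ with $x=X+q>0$, $\dot x=w$ and $\dot z=v>0$, and put $c=\Omega X$. The point $(\Omega x,\dot x)$ moves on a circle,
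\begin{align}
\Omega x&=\sqrt{c^2+u^2}\,\cos(\Omega t-\varphi),\nonumber\\
u^2&=w^2+2\Omega cq+\Omega^2q^2,
\label{eq:u}
\end{align}
with $\tan\varphi=w/(c+\Omega q)$. If $u^2>0$, the atom enters the light with transverse speed $u$. It stays there while
\[
|\Omega t-\varphi-\pi|<\alpha,\qquad \tan\alpha=u/c .
\]
For uniform $\gamma$ it is pumped during this visit with probability $1-e^{-2\gamma\alpha/\Omega}$, which tends to one as $\gamma$ grows.

For $q\ge0$ we have $u\ge|w|$ and hence $|\varphi|\le\alpha$. Throughout the visit, $|\dot x|\le u$ and $|\omega t-\pi/2|\le\alpha$. It follows that $|\dot z|=v|\cos\omega t|\le v\sin\alpha\le vu/c$, so that
\begin{equation}
E_{\rm res}\le\frac m2\left[\Bigl(1+\frac{v^2}{c^2}\Bigr)u^2+\dot y^2\right].
\label{eq:res}
\end{equation}
For $c\ge v$ this bound involves only the transverse spread of the beam. The axial energy has been removed along with its spread.

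An ideal diode pumps the atom at $\Omega t=\pi-\delta$, where $\delta=\alpha-\varphi$, so that $\dot z=v\sin(\delta/2)$. The angle $\delta$ separates the points $(-c,-u)$ and $(-c-\Omega q,-w)$ on the circle. The chord between them gives
\begin{equation}
\dot z^2=v^2\,\frac{\Omega^2q^2+(u-w)^2}{4(c^2+u^2)} .
\label{eq:chord}
\end{equation}

Now take any beam with $v\le v_m$ whose two transverse phase planes are each confined to an ellipse, with half-width $a$ in position and $b$ in velocity. Center it at $q=a$, $y=0$ and choose $\omega_y=b/a$. Then $|y|\le a$ and $|\dot y|\le b$ at all times. We can write $q=a(1+\sigma)$ with $|\sigma|\le1$ and $w^2\le b^2(1-\sigma^2)$. Maximizing the first two terms of $u^2$ over $\sigma$ gives
\begin{equation}
u^2\le\left(b+\Omega ca/b\right)^2+4\Omega^2a^2 .
\label{eq:umax}
\end{equation}
Choose $c=v_m$ and $\Omega=b^2/(2av_m)$. For $b\le v_m/2$, Eq.~(\ref{eq:umax}) yields $u^2\le5b^2/2$, and Eq.~(\ref{eq:res}) becomes
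\begin{equation}
E_{\rm res}\le\epsilon=3mb^2\quad\text{for every atom.}
\label{eq:main}
\end{equation}
Widening the guide adiabatically lowers $b$ at fixed emittance $\mathcal E=ab$. Any $\epsilon$ can therefore be reached with the whole beam, while the fraction in Eq.~(\ref{eq:1d}) tends to zero.

For energies in a band of width $W$, the offset $V_0$ can take away the lower band edge, so that $mv_m^2/2=W$. The atoms land on a strip of length $v_m/\omega$ and width $2a$. Its area is
\begin{equation}
A=\frac{8a^2v_m^2}{b^2}=144\,\frac{m\mathcal E^2W}{\epsilon^2}.
\label{eq:area}
\end{equation}

This growth of the area cannot be avoided. The argument is the \'etendue bound of nonimaging optics \cite{winston70}, extended to include the energy. Let a beam of flux $R$ uniformly fill a volume $\mathcal G$ of transverse positions and momenta, and a band of width $W$ of axial or total energies. Its phase space distribution has the value $f=R/(\mathcal GW)$, which no potential can increase \cite{ketterle92}. The flux with kinetic energy below $\epsilon$ that strikes one side of a surface is, per unit area, at most
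\[
f\int_{p_n>0,\;p^2<2m\epsilon}\frac{p_n}{m}\,d^3p=f\pi m\epsilon^2 .
\]
An ideal diode of any shape, in any static potential, that captures a fraction $P$ of the beam below $\epsilon$ must thus expose an area
\begin{equation}
A\ge PA_{\min},\qquad A_{\min}=\frac{\mathcal GW}{\pi m\epsilon^2}.
\label{eq:lower}
\end{equation}
For the elliptical beam $\mathcal G=(\pi m\mathcal E)^2$, and Eq.~(\ref{eq:area}) reads $A=(144/\pi)A_{\min}$. At equal area, the energy in Eq.~(\ref{eq:main}) is within a factor of seven of what any ideal diode can guarantee.

The constant in Eq.~(\ref{eq:lower}) is in fact sharp for $\epsilon\ll W$. Let the beam fill a bounded transverse domain, whose boundary has zero volume, and let $W$ be the width of its band of total energies. For every $\eta>0$ there are a static potential and a flat ideal diode that capture a fraction of at least $1-\eta$ below $\epsilon$, with
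\begin{equation}
A\le(1+\eta)\left(1+\frac\epsilon W\right)A_{\min}.
\label{eq:upper}
\end{equation}
We prove this in two steps. We first compute the acceptance of the valve for a fast beam, and then reshape the beam to fill it.

Accelerate the beam down a potential step to a large speed $v_0$. Fix a force $F>0$ and use Eq.~(\ref{eq:pot}) with
\[
c=v_0,\qquad \omega=F/(mv_0),\qquad \omega_y=\Omega .
\]
On the entrance plane $V_1$ equals a constant plus $2Fq+o(1)$ as $v_0\to\infty$. With a suitable $V_0$, all atoms therefore enter with $v=v_0+O(1/v_0)$. Let $y_0$ and $w_y$ be the initial values of $y$ and $\dot y$. Since $\delta\simeq(u-w)/v_0$, the values at first contact converge as follows:
\begin{align}
u^2&\to w^2+4Fq/m,& \dot z&\to(u-w)/2,\nonumber\\
y&\to-y_0+\frac{mw_y(u-w)}{2F},& \dot y&\to-w_y .
\label{eq:limit}
\end{align}
The convergence is uniform over the energy band and on compact sets with $u>0$.

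Let $K$ be the bounded open set of initial values $(q,w,y_0,w_y)$ whose limits satisfy $u>0$, $|y|<Y/2$ and $u^2+\dot z^2+\dot y^2<2\epsilon/m$. This set does not depend on the energy. Equation~(\ref{eq:limit}) gives $dq\,dw=(mu/F)\,du\,d\dot z$. In positions and momenta, the volume of $K$ is therefore
\begin{equation}
m^2\,Y\,\frac mF\,\frac\pi4\left(\frac{2\epsilon}{m}\right)^2=\frac{\pi m\epsilon^2Y}{F}.
\end{equation}
Choose $Y$ so that this equals $(1+\eta/2)\mathcal G$.

By energy conservation, the values of $V_1$ at the contact points lie in an interval of width $W+\epsilon$. On the plane $x=-X$ the variation of $V_1$ with $y$ tends to zero, and its slope $m\omega^2z$ at the contact points tends to $F$. The diode thus needs a length of only $(W+\epsilon)/F+o(1)$. For large $v_0$ its area obeys Eq.~(\ref{eq:upper}).

It remains to bring a fraction $1-\eta$ of the beam into a compact subset of $K$. That Hamiltonian flows can rearrange phase space cells is known \cite{katok73,berger22,kazandjian25}; we give a short construction for completeness. Write $\mathbf Q=(q,y_0)$ and $\boldsymbol\Pi=(w,w_y)/\nu$, with some fixed frequency $\nu$. A short potential pulse approximates the kick $\boldsymbol\Pi\to\boldsymbol\Pi+\nabla g(\mathbf Q)$ for any smooth $g$, uniformly on compact sets. A quarter period in an isotropic well of frequency $\nu$ maps $(\mathbf Q,\boldsymbol\Pi)$ to $(\boldsymbol\Pi,-\mathbf Q)$. A quarter period, a kick and three further quarter periods give the shift $\mathbf Q\to\mathbf Q-\nabla g(\boldsymbol\Pi)$.

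Take a cubic grid so fine that the cells inside the beam hold more than the fraction $1-\eta$, and that $K$ contains at least as many closed cells. Assign to each beam cell its own target cell in $K$. Shrink all these cubes slightly, still keeping more than $1-\eta$. The projections of the cubes onto either plane are now equal or disjoint, so $g$ can be linear on each projection with any slope. A kick can thus translate the cubes of each $\mathbf Q$ cell by their own grid vector in $\boldsymbol\Pi$. A shift does the same with the roles exchanged.

Five such maps suffice. A first shift moves different $\boldsymbol\Pi$ cells so far apart that no two cubes share a $\mathbf Q$ cell. Let $\Sigma$ be a shift that does the same for the targets. Second, a kick gives each cube its own $\boldsymbol\Pi$ cell. Third, a shift takes each cube to the $\mathbf Q$ cell of its target's image under $\Sigma$. These cells are distinct, so fourth, a kick takes each cube to the $\boldsymbol\Pi$ cell of that image. Fifth, we apply $\Sigma^{-1}$. Every cube now lies on its target. For short enough pulses, the resulting potential $V_\perp(\mathbf Q,t)$ thus carries all cubes into a compact subset of $K$.

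To make this potential static, place $V_\perp(\mathbf Q,z/v_0)$ in front of the valve. Energy conservation gives $\dot z=v_0+O(1/v_0)$ in this section. With $z/v_0$ as the independent variable, the transverse equations of motion differ from the time-dependent ones only by the factor $v_0/\dot z\to1$. Their solutions therefore converge uniformly, for all energies in the band. This proves Eq.~(\ref{eq:upper}). The construction settles the limit in principle, but needs a long and deep potential. The estimates below use only the simple valve of Eq.~(\ref{eq:pot}).

We now turn to the trapped sample. Let state 2 see a box of depth $U$ whose flat floor covers the strip and whose walls do not act on state 1. For symmetric illumination, absorption and emission add twice the recoil energy $E_r$ on average. Each atom thus brings a mean energy $\bar\epsilon=\langle E_{\rm res}\rangle+2E_r$. Elastic collisions among trapped atoms conserve energy, and each atom that escapes takes away at least $U$. With an escape rate $\Phi$ and a background lifetime $\tau$, the atom number $N$ and total energy $H$ obey
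\begin{equation}
\dot N=R-\Phi-\frac N\tau,\qquad \dot H\le R\bar\epsilon-U\Phi-\frac H\tau .
\end{equation}
Start from an empty trap with $\bar\epsilon<U$. Integrating the resulting inequalities for $N-H/U$ and $\bar\epsilon N-H$, and using $H\ge0$, gives
\begin{equation}
N\ge\left(1-\frac{\bar\epsilon}{U}\right)R\tau\left(1-e^{-t/\tau}\right),\qquad \frac HN\le\bar\epsilon .
\label{eq:N}
\end{equation}
This holds for any elastic collision rate. Evaporation takes at most the share $\bar\epsilon/U$ of the flux, and it cannot saturate the atom number. By Eq.~(\ref{eq:main}), the guaranteed share approaches $1-2E_r/U$ for any velocity spread.

As an example we use the beam parameters of Ref.~\cite{falkenau11}. These are $R=10^8$\,s$^{-1}$, a mean speed of 1\,m/s, and axial and radial temperatures of 400\,$\mu$K and $T_r=65\,\mu$K. In a quadrupole guide with $B'=14$\,G/cm, the rms width along each axis is $\sqrt3\,k_BT_r/(6\mu_BB')=0.20$\,mm. We replace this beam by a uniform one with the same means and variances. It has $a=0.40$\,mm and $b=0.204$\,m/s, and its axial energies run from 0.54\,mK to 6.11\,mK.

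Choose $\Omega=40$\,s$^{-1}$ and $X=25$\,mm, so that $c=1$\,m/s. The strip measures 70\,mm by 0.8\,mm. Equations~(\ref{eq:res}) and (\ref{eq:umax}) put every atom below 0.88\,mK. By Eq.~(\ref{eq:1d}), no axial valve brings more than about 76\% below that energy. For an ideal diode, Eq.~(\ref{eq:chord}) and the symmetry in $w$ give
\[
\langle\dot z^2\rangle\le\frac{\langle v^2\rangle}{4c^2}\,\langle\Omega^2q^2+u^2+w^2\rangle .
\]
Here $\langle q\rangle=a$, $\langle q^2\rangle=5a^2/4$ and $\langle w^2\rangle=\langle\dot y^2\rangle=b^2/4$. The mean axial residual energy is then below 0.045\,mK. This is a factor of 14 under the floor of 0.63\,mK that Eq.~(\ref{eq:mean1d}) sets for all axial valves.

Including the transverse motion and $E_r=1\,\mu$K, we find $\bar\epsilon<0.22$\,mK. For $U=1$\,mK, the radial depth of Ref.~\cite{falkenau11}, Eq.~(\ref{eq:N}) guarantees a sustained loading rate of $7.8\cdot10^7$\,s$^{-1}$ for $t\ll\tau$. The measured initial rate was $2\cdot10^7$\,s$^{-1}$. Suppose that the box is $1\,\mu$m thick, as in surface traps loaded by evanescent-wave pumping \cite{gauck98}. The density of that experiment, $4\cdot10^{11}$\,cm$^{-3}$, is then reached within 0.3\,s with more than $2\cdot10^7$ atoms instead of $6\cdot10^5$.

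The timing of the valve is tolerant of small errors. If $\Omega=2\omega(1+\zeta)$, the argument leading to Eq.~(\ref{eq:res}) gives $|\dot z|\le v(u/c+\pi|\zeta|/2)/(1+\zeta)$. Displacing the end of the guide axially by $\ell$ adds at most $\omega\ell$. Gravity along $x$ only shifts the origin.

The main limitation is size. The trap of our example is much larger than that of Ref.~\cite{falkenau11}, and its density builds up more slowly. The final state must also see a flat potential along the strip, as a field-insensitive sublevel does. The high-field seeking state used in the chromium experiment does not meet this condition. Our model leaves out reabsorption \cite{castin98}, inelastic collisions and collisions with arriving atoms, any of which may limit the density. The numbers above are therefore predictions for an idealized device. They show a gain in efficiency, injected energy and atom number, but do not establish a phase space density above that of Ref.~\cite{volchkov13}.

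To summarize, the energy spread of a beam limits every one-dimensional valve, but not single-step loading as such. Off-axis injection into a harmonic potential lets static light pump every atom near its own turning point. What the energy spread does fix is the area of the diode, whose minimum is $\mathcal GW/(\pi m\epsilon^2)$ to leading order in $\epsilon/W$. The scheme is best suited to well collimated beams with a broad velocity distribution, of species that tolerate only a few scattered photons.

\end{document}
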